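\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Small 3-manifolds via actions on trees]{Small 3-manifolds of large Heegaard distance via actions on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tao Li's theorem that, in each genus, the Heegaard splittings of closed non-Haken 3-manifolds have unbounded distance. Incompressible surfaces are excluded by a fixed point lemma for groups acting on trees.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

Throughout, $F$ is a closed oriented surface of genus $g\ge 2$, and $d$ is the distance in its curve complex. Thus $d$ is the path metric on the graph that has a vertex for each isotopy class of essential simple closed curves and an edge for each pair of classes with disjoint representatives. For a handlebody $V$ with boundary $F$, let $\mathcal{D}(V)$ be the set of vertices that bound disks in $V$. Hempel \cite{He} defined the distance of a Heegaard splitting $M=V\cup_F W$ to be $d(V,W)=d(\mathcal{D}(V),\mathcal{D}(W))$, and proved that it takes arbitrarily large values in every genus.

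A closed orientable irreducible 3-manifold is non-Haken, or small, if it contains no closed orientable incompressible surface of positive genus. By a theorem of Hartshorn \cite{H}, large distance rules out such surfaces in low genus. Li \cite{L} showed that large distance is compatible with having none at all.

\begin{theorem}[Li]\label{Tmain}
For all integers $g\ge2$ and $n$, some closed orientable non-Haken 3-manifold has a Heegaard splitting of genus $g$ and distance at least $n$.
\end{theorem}

For $n\ge 3$ these manifolds are hyperbolic, by \cite{He} and geometrization.

Li's proof builds on Agol's construction of small 3-manifolds of large genus \cite{A}, which was also used by Worden \cite{W}. We keep the outline of Agol and Li: perform Dehn twists along a link of level curves in $F\times I$, and choose the exponents by Hatcher's theorem on boundary slopes \cite{Ha}, so that an incompressible surface can be moved off the link. The hard part is to exclude the surfaces that miss the link. In \cite{L} this is done by lifting Agol's link to a double branched cover, classifying the incompressible surfaces in each block of the complement, and examining how the pieces can be tubed together.

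Our contribution is a link for which no surfaces need to be classified. An incompressible surface that misses the link gives an action of $\pi_1(F)$ on a tree, in which each link component has a fixed point but the whole group has none. A short induction, adding one generator of $\pi_1(F)$ at a time, shows that there is no such action. The inductive step is a variant of Serre's lemma that two tree automorphisms have a common fixed point if they and their product each have one \cite[I.6.5]{S}; see \cite{CV} for related criteria.

For the distance, Li uses the train track criterion of Lustig and Moriah \cite{LM}. We need only that one high power of a Dehn twist, along a curve far from both disk sets, produces large distance. This is known: Yoshizawa \cite{Y} has sharper estimates, and the bound on twisting that we use is a weak form of a theorem of Masur and Schleimer \cite[section 10]{MS}. We include a proof. Apart from standard facts about curves and 3-manifolds, the argument then relies only on Hatcher's theorem and on Hempel's existence theorem.

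Section~\ref{ST} constructs the curves, section~\ref{SD} contains the distance estimate, and section~\ref{SP} combines the two.

\section{Dehn twists and actions on trees}\label{ST}

Groups act on simplicial trees without inversions. An element or subgroup is \emph{elliptic} if it fixes a vertex.

\begin{lemma}\label{Ltree}
Let $G=\langle x_1,\dots,x_k\rangle$, $k\ge 2$, act on a tree. Let $w$ be a product of $r\ge 1$ words, each of the form $x_1^{\pm1}x_2^{\pm1}\cdots x_k^{\pm1}$. If $A=\langle x_1,\dots,x_{k-1}\rangle$, $B=\langle x_2,\dots,x_k\rangle$ and $w$ are elliptic, then so is $G$.
\end{lemma}

\begin{proof}
Suppose not. Then the fixed subtrees of $A$ and $B$ are disjoint. Let $J=[u,v]$ be the shortest path from the first to the second. The elements $x_2,\dots,x_{k-1}$ fix $u$ and $v$, so they fix $J$ pointwise.

Write $w=a_1b_1\cdots a_rb_r$ with $a_s=x_1^{\pm1}$ and $b_s=x_2^{\pm1}\cdots x_k^{\pm1}$. Each $a_s$ generates $A$ together with $x_2,\dots,x_{k-1}$, so it fixes $u$ and moves the edge of $J$ at $u$. Likewise each $b_s$ fixes $v$ and moves the edge of $J$ at $v$. Hence the segments
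\[
J,\quad a_1J,\quad a_1b_1J,\quad \dots,\quad wJ,\quad wa_1J,\quad\dots
\]
are joined end to end, alternately at translates of $u$ and of $v$, without backtracking. So $w^mv$ is at distance $2rm\cdot\mathrm{length}(J)$ from $v$ for every $m\ge1$. This is impossible, since an elliptic element has bounded orbits.
\end{proof}

When $\pi_1(F)$ acts on a tree, we call a curve or connected subsurface of $F$ \emph{elliptic} if the image of its fundamental group is elliptic. This does not depend on base points and is unchanged by isotopy.

Let $\sigma=(c_1,\dots,c_p)$ be a sequence of simple closed curves, and let $\delta_k$ be the Dehn twist along $c_k$. Given any integers $m_1,\dots,m_p$, put
\begin{equation}\label{Ef}
f_0=\mathrm{id},\qquad f_k=\delta_1^{m_1}\circ\cdots\circ\delta_k^{m_k}.
\end{equation}
We call $\bigl(f_0(c_1),f_1(c_2),\dots,f_{p-1}(c_p)\bigr)$ a \emph{twisted copy} of $\sigma$. We say that $\sigma$ \emph{forces} a compact connected subsurface $Y\subset F$ if its curves lie in the interior of $Y$ and the following holds for every action of $\pi_1(F)$ on a tree: if all the curves in some twisted copy of $\sigma$ are elliptic, then $Y$ is elliptic.

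\begin{lemma}\label{Lforce}
There is a finite sequence of essential simple closed curves that forces $F$.
\end{lemma}

\begin{proof}
View $F$ as a regular $4g$-gon with opposite sides identified. The segments joining midpoints of opposite sides give loops $x_1,\dots,x_{2g}$, based at the center, which generate $\pi_1(F)$. Number them so that their ends occur around the center in the cyclic order $1,\dots,2g,1,\dots,2g$. For $i\le j$, let $Y_{i,j}$ be a regular neighborhood of $x_i\cup\dots\cup x_j$, made of a central disk and one band for each loop. A component of $\partial Y_{i,j}$, each time it returns to the disk, leaves by the next band in the cyclic order. It is therefore represented by a product of words of the form $x_i^{\pm1}x_{i+1}^{\pm1}\cdots x_j^{\pm1}$.

We show by induction on $j-i$ that some sequence forces $Y=Y_{i,j}$. If $i=j$, then $Y$ is an annulus and is forced by its core. Let $i<j$, and let $\sigma'$ and $\sigma''$ force $Y'=Y_{i,j-1}$ and $Y''=Y_{i+1,j}$. Let $b$ be a curve in the interior of $Y$ parallel to a component of $\partial Y$. We claim that the concatenation $(\sigma',\sigma'',b)$ forces $Y$.

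Twists in $Y$ preserve the isotopy class of $b$. So a twisted copy of the concatenation has the form $(\tau',f(\tau''),b)$, where $\tau'$ and $\tau''$ are twisted copies of $\sigma'$ and $\sigma''$, and $f$ is a product of twists along the curves of $\sigma'$. Since $f$ is supported in $Y'$, we have $f(Y')=Y'$ and $f(Y)=Y$.

Suppose that the curves of this twisted copy are elliptic for an action $\rho$. Then $Y'$ is elliptic for $\rho$, because $\sigma'$ forces it. As $f$ preserves $Y'$ and $b$, both are also elliptic for the action $\rho\circ f_*$. The curves of $\tau''$ are elliptic for $\rho\circ f_*$, and hence so is $Y''$. By Lemma~\ref{Ltree}, with $w$ representing $b$, the subsurface $Y$ is elliptic for $\rho\circ f_*$. Thus $f(Y)=Y$ is elliptic for $\rho$, which proves the claim.

Since $Y_{1,2g}$ carries $\pi_1(F)$, a sequence that forces $Y_{1,2g}$ forces $F$. We may delete its inessential curves, since they are always elliptic and their twists are isotopic to the identity.
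\end{proof}

\section{Annular projections and distance of Heegaard splittings}\label{SD}

We recall how twisting about an essential simple closed curve $c$ is measured \cite[section 2.4]{MM}. Give $F$ a hyperbolic metric and represent curves by geodesics. The cover of $F$ corresponding to $\pi_1(c)$ compactifies to a closed annulus. Form a graph whose vertices are the arcs joining its two boundary circles, up to homotopy fixing endpoints, and whose edges join arcs with disjoint interiors. Distinct geodesic arcs that cross $r$ times are at distance $r+1$ in this graph.

For simple closed curves $\alpha$ and $\beta$ crossing $c$, let $d_c(\alpha,\beta)$ be the diameter of the set of lifts of $\alpha$ and $\beta$ that cross the core of the annulus. Then $d_c$ satisfies the triangle inequality and is invariant under the Dehn twist $\delta_c$. It is at most $1$ on disjoint or equal curves, and $d_c(\beta,\delta_c^m(\beta))\to\infty$ as $|m|\to\infty$.

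\begin{lemma}[cf.\ section 10 of \cite{MS}]\label{Lbound}
If $d(c,\mathcal{D}(V))\ge 7$, then there is a curve $\varepsilon\in\mathcal{D}(V)$ such that $d_c(\varepsilon,\alpha)\le 4$ for all $\alpha\in\mathcal{D}(V)$.
\end{lemma}

\begin{proof}
Choose $\varepsilon\in\mathcal{D}(V)$ to minimize $q=|\varepsilon\cap c|$. The standard inequality $d(c,\varepsilon)\le 2+2\log_2q$ \cite[Lemma 2.1]{He} gives $q\ge5$.

We may assume that $\alpha$ crosses $\varepsilon$. Take disks bounded by $\alpha$ and $\varepsilon$ that intersect in arcs. An arc outermost in the first disk cuts off an arc $\omega\subset\alpha$ that meets $\varepsilon$ only in its endpoints. The unions of $\omega$ with the two arcs of $\varepsilon-\partial\omega$ both bound disks in $V$, and both are essential because geodesics form no bigons. By minimality $2q\le q+2|\omega\cap c|$, so $\omega$ meets $c$ at least three times.

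Take three consecutive points of $\omega\cap c$, and let $\tilde\alpha$ be the lift of $\alpha$ that crosses the core of the annulus at the middle one. At the other two, $\tilde\alpha$ crosses non-closed lifts of $c$. These cut off two half-planes, one on each side of the core, and a geodesic that enters such a half-plane never leaves it. Hence a lift $\tilde\varepsilon$ of $\varepsilon$ crossing the core meets $\tilde\alpha$ at most once in each closed half-plane. The rest of $\tilde\alpha$ projects into the interior of $\omega$ and so misses $\tilde\varepsilon$. Thus $\tilde\alpha$ is within distance $3$ of every such $\tilde\varepsilon$, and $d_c(\varepsilon,\alpha)\le4$.
\end{proof}

For a homeomorphism $f$ of $F$, let $fW$ be the handlebody $W$ with its boundary identification changed by $f$, so that $\mathcal{D}(fW)=f(\mathcal{D}(W))$.

\begin{lemma}[cf.\ \cite{Y}]\label{Ltwist}
Let $n\ge 7$, and suppose that $c$ has distance at least $n$ from both $\mathcal{D}(V)$ and $\mathcal{D}(W)$. Then $d(V,\delta_c^mW)\ge n$ for all but finitely many $m$.
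\end{lemma}

\begin{proof}
Let $\varepsilon\in\mathcal{D}(V)$ and $\varepsilon'\in\mathcal{D}(W)$ be given by Lemma~\ref{Lbound}. Suppose that a path of length less than $n$ joins $\mathcal{D}(V)$ to $\delta_c^m(\mathcal{D}(W))$. Its ends have distance at least $n$ from $c$, so all its vertices have distance at least $n/2$ from $c$ and therefore cross $c$. The triangle inequality gives $d_c(\varepsilon,\delta_c^m(\varepsilon'))\le 4+n+4$, which holds for only finitely many $m$.
\end{proof}

\section{Proof of the main theorem}\label{SP}

Surfaces in this section are connected, orientable and properly embedded. By the loop theorem, such a surface of positive genus is incompressible exactly when it is $\pi_1$-injective. This property is preserved by a \emph{disk swap}, which replaces a disk in the surface by another disk with the same boundary and with interior disjoint from the surface.

Hatcher's theorem \cite{Ha} states that, in a compact orientable irreducible 3-manifold bounded by a single torus, the boundary curves of incompressible, $\partial$-incompressible surfaces realize only finitely many slopes. We use it in the following standard form.

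\begin{lemma}\label{Lslope}
Let $X$ be a compact connected orientable 3-manifold bounded by tori, and let $T$ be one of them. Call a slope on $T$ \emph{bad} if it is the boundary slope of an incompressible surface $P$ of positive genus with $\emptyset\ne\partial P\subset T$. Then only finitely many slopes are bad.
\end{lemma}

\begin{proof}
Disk swaps move $P$ off the spheres of a prime decomposition, so we may replace $X$ by the irreducible summand containing $T$. If this has other boundary tori, then it is not a solid torus, so they are incompressible. Glue a nontrivial knot exterior to each of them. The result is irreducible with boundary $T$, and $P$ remains incompressible in it. In such a manifold an incompressible surface other than an annulus is $\partial$-incompressible, so Hatcher's theorem applies.
\end{proof}

We now construct the manifold. We may assume $n\ge7$. Let $(c_1,\dots,c_p)$ be the sequence given by Lemma~\ref{Lforce}, and put $L=2\sum_k d(c_1,c_k)$. By Hempel's theorem, $F$ is the surface of a Heegaard splitting of distance at least $2(n+L)$. By the triangle inequality, one of its handlebodies $V$ satisfies
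\[
d(c_1,\mathcal{D}(V))\ge n+L.
\]

Attach a copy of $V$ to each end of $F\times[0,p+1]$. For $k=1,\dots,p$, cut along $F\times\{k\}$ and reglue the upper side to the lower side by $\delta_k^{m_k}$, where the integers $m_k$ are still to be chosen. Call the result $M$. In the notation of \eqref{Ef}, the surface $F=F\times\{0\}$ gives the Heegaard splitting
\[
M=V\cup_F f_pV,
\]
and the knot $K_k=c_k\times\{k\}$ is isotopic to the curve $f_{k-1}(c_k)\subset F$.

The $k$th regluing is a Dehn surgery in a solid torus neighborhood $N_k$ of $K_k$, and different values of $m_k$ give different meridian slopes on $\partial N_k$. The manifold
\[
X_k=M-\mathrm{int}(N_1\cup\dots\cup N_k)
\]
depends only on $m_{k+1},\dots,m_p$. Choose $m_p,m_{p-1},\dots,m_1$, in this order, so that the meridian of $N_k$ is not a bad slope for $X_k$. By Lemma~\ref{Lslope}, this excludes only finitely many values at each step.

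At the last step we impose one more condition. Let $h=\delta_2^{m_2}\circ\cdots\circ\delta_p^{m_p}$. Every power of $\delta_k$ fixes $c_k$, and so moves $c_1$ a distance at most $2d(c_1,c_k)$. Hence $d(c_1,h(c_1))\le L$, and
\[
d(c_1,\mathcal{D}(hV))\ge d\bigl(h(c_1),h(\mathcal{D}(V))\bigr)-L\ge n.
\]
Since $f_p=\delta_1^{m_1}\circ h$, Lemma~\ref{Ltwist} lets us choose $m_1$ so that also $d(V,f_pV)\ge n$.

Every splitting of a reducible manifold has distance $0$ by Haken's lemma \cite{Hak}, so $M$ is irreducible. The next lemma therefore completes the proof of Theorem~\ref{Tmain}.

\begin{lemma}\label{Lsmall}
$M$ contains no closed incompressible surface of positive genus.
\end{lemma}

\begin{proof}
Otherwise choose such a surface $S$, transverse to the knots $K_k$, for which $(|S\cap K_1|,\dots,|S\cap K_p|)$ is lexicographically least. We may assume that $S\cap N_k$ consists of $|S\cap K_k|$ meridian disks.

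Suppose that $S$ meets some $K_k$, and take the least such $k$. Then $P=S\cap X_k$ has positive genus, and its boundary consists of meridians of $N_k$. This slope is not bad, so $P$ has a compressing disk $D$ in $X_k$. The curve $\partial D$ bounds a disk in $S$, which must meet $K_k$. Swapping that disk for $D$ lowers $|S\cap K_k|$ and keeps $S$ disjoint from $K_1,\dots,K_{k-1}$, contrary to minimality. So $S$ misses every $K_k$.

Now $\pi_1(M)$ acts on the tree dual to the preimage of $S$ in the universal cover, and loops disjoint from $S$ are elliptic. No vertex is fixed by the whole group. This is clear if $S$ is nonseparating. If $S$ separates, then $H_1(S)$ does not inject into the homology of either side, so $\pi_1(S)$ is a proper subgroup of both factors of the amalgam.

Since $\pi_1(F)\to\pi_1(M)$ is onto, we obtain an action of $\pi_1(F)$ for which $F$ is not elliptic. But every curve $f_{k-1}(c_k)$ is elliptic, being isotopic in $M$ to $K_k$. These curves form a twisted copy of $(c_1,\dots,c_p)$, which forces $F$. This is a contradiction.
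\end{proof}

\begin{thebibliography}{99}

\bibitem{A} I. Agol, \emph{Small 3-manifolds of large genus}, Geom. Dedicata \textbf{102} (2003), 53--64.

\bibitem{CV} M. Culler and K. Vogtmann, \emph{A group-theoretic criterion for property FA}, Proc. Amer. Math. Soc. \textbf{124} (1996), 677--683.

\bibitem{Hak} W. Haken, \emph{Some results on surfaces in 3-manifolds}, Studies in Modern Topology, Math. Assoc. Amer., 1968, 39--98.

\bibitem{H} K. Hartshorn, \emph{Heegaard splittings of Haken manifolds have bounded distance}, Pacific J. Math. \textbf{204} (2002), 61--75.

\bibitem{Ha} A. Hatcher, \emph{On the boundary curves of incompressible surfaces}, Pacific J. Math. \textbf{99} (1982), 373--377.

\bibitem{He} J. Hempel, \emph{3-manifolds as viewed from the curve complex}, Topology \textbf{40} (2001), 631--657.

\bibitem{L} T. Li, \emph{Small 3-manifolds with large Heegaard distance}, arXiv:1211.3064.

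\bibitem{LM} M. Lustig and Y. Moriah, \emph{High distance Heegaard splittings via fat train tracks}, Topology Appl. \textbf{156} (2009), 1118--1129.

\bibitem{MM} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves II: Hierarchical structure}, Geom. Funct. Anal. \textbf{10} (2000), 902--974.

\bibitem{MS} H. Masur and S. Schleimer, \emph{The geometry of the disk complex}, J. Amer. Math. Soc. \textbf{26} (2013), 1--62.

\bibitem{S} J.-P. Serre, \emph{Trees}, Springer-Verlag, 1980.

\bibitem{W} W. Worden, \emph{Small knots of large Heegaard genus}, arXiv:1907.06820.

\bibitem{Y} M. Yoshizawa, \emph{High distance Heegaard splittings via Dehn twists}, arXiv:1212.1199.

\end{thebibliography}

\end{document}
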